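\documentclass{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{hyperref}
\hypersetup{hidelinks}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathcal T}
\newcommand{\M}{\operatorname{Mod}}
\newcommand{\bdry}{\partial}
\newcommand{\DT}[1]{t_{#1}}
\newcommand{\LT}[1]{\tilde t_{#1}}

\begin{document}

\title[Handlebody monodromy without gauge theory]
{Lefschetz fibrations with handlebody monodromy, without gauge theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Baykur and Hirose showed that a relatively minimal Lefschetz fibration with
handlebody monodromy and $\ell$ critical points has signature $-\ell$, and
that $\ell>0$ occurs exactly in fiber genus $g\geq3$ and base genus $h\geq2$,
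where $\ell=1$ is always possible.  We reprove this theorem without Meyer
functions or Seiberg--Witten theory.  The signature is read off from a single
blow-up, genus two is handled by a double cover, and fibrations over the
sphere and the torus are excluded together by rescaling Fenchel--Nielsen
coordinates.
\end{abstract}

\maketitle

\section{Introduction}

Fix an oriented handlebody $V_g$ of genus $g\geq0$ and write
$\Sigma_g=\bdry V_g$.  Restriction to the boundary embeds the handlebody group
$\M(V_g)$ in the mapping class group $\M(\Sigma_g)$ \cite{Hensel}.  By a
\emph{meridian} we mean an essential simple closed curve bounding a disk in
$V_g$.  The right-handed Dehn twist along $c$ is denoted by $\DT{c}$, maps are
composed from right to left, and $[x,y]=xyx^{-1}y^{-1}$.

The Lefschetz fibrations $f\colon X\to\Sigma_h$ considered here have closed,
connected, oriented fiber and base.  They have $\ell\geq0$ critical points,
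which after a perturbation lie in distinct fibers.  Relative minimality means
that the vanishing cycles are essential.  Following \cite{BH}, we say that $f$
has \emph{handlebody monodromy} if it has a monodromy factorization
\begin{equation}\label{eq:factorization}
 \DT{c_1}\cdots\DT{c_\ell}\,[A_1,B_1]\cdots[A_h,B_h]=1
\end{equation}
with all $\DT{c_i},A_j,B_j$ in $\M(V_g)$.  A twist along an essential curve
extends over $V_g$ only if the curve is a meridian \cite{McCullough}, so in
the relatively minimal case the $c_i$ are meridians.

Our purpose is to give a simpler proof of the following result.

\begin{theorem}[Baykur--Hirose \cite{BH}]\label{thm:main}
A relatively minimal genus-$g$ Lefschetz fibration $X\to\Sigma_h$ with
handlebody monodromy and $\ell$ critical points satisfies
\begin{equation}\label{eq:signature}
 \sigma(X)=-\ell.
\end{equation}
If $\ell>0$, then $g\geq3$ and $h\geq2$.  Conversely, for all $g\geq3$ and
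$h\geq2$ there is such a fibration with $\ell=1$.
\end{theorem}

The proof in \cite{BH} computes the signature with the Meyer function of
Kuno--Sato \cite{KunoSato}, and rules out $g\leq2$ by comparing this function
with Endo's \cite{Endo}.  Its deepest step is $h\leq1$, where it quotes
results of Li \cite{Li} that rest on the Seiberg--Witten theory of symplectic
4--manifolds.  For $h=0$, see also Smith's inequality $\sigma(X)+\ell>0$
\cite[Corollary~6.3]{Smith}.

None of these results is needed below.  In Section~\ref{sec:signature} we
observe that every critical point contributes the same amount to the
signature, so one example determines the formula.  Section~\ref{sec:low}
treats $g\leq2$ with $2\times2$ matrices.  In Section~\ref{sec:lifts} we lift
Dehn twists to the product of Teichm\"uller space with $\R$, and show that the
lifts never decrease the $\R$--coordinate.  This excludes $h\leq1$.  Apart
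from McCullough's theorem and textbook material, we quote only two classical
formulas of Wolpert, stated in Section~\ref{sec:lifts}.

Several ingredients come from earlier work.  The examples are those of
\cite{BH}, based on the lantern construction of Korkmaz--Ozbagci \cite{KO}.
Filling in the fibers with handlebodies is also the starting point of the
signature computations in \cite{KunoSato,BH}.  Section~\ref{sec:low} uses a
Prym representation \cite{Looijenga}, whose restriction to the handlebody
group is studied in \cite{Bader}.  Section~\ref{sec:lifts} combines Thurston's
stretch maps \cite{Thurston} with the known Hamiltonian description of a Dehn
twist (see \cite[Section~1]{Farre}).  It is in the spirit of the positivity
arguments of \cite{ABKP} in genus one and of \cite{EP} for contactomorphisms.

\section{The signature formula}\label{sec:signature}

In this section we only assume that the monodromy lies in $\M(V_g)$ and that
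each $c_i$ bounds a disk in $V_g$; the $c_i$ may be inessential.

Take disjoint disks $\Delta_1,\dots,\Delta_\ell$ around the critical values,
and one more disk $\Delta_0$ of regular values.  For $i\geq1$, let
$D^2\times I\subset V_g$ be a neighborhood of a disk bounded by $c_i$.  Then
\[
 f^{-1}(\Delta_i)=U\cup
 \bigl(\overline{\Sigma_g\setminus(S^1\times I)}\times\Delta_i\bigr),
\]
where $U$ is the standard neighborhood of a node.  Its boundary is the union
of $S^1\times\bdry I\times\Delta_i$ and the mapping torus of the standard
twist of $S^1\times I$.  This twist rotates each circle, so it extends by
rotations to a diffeomorphism $T$ of $D^2\times I$.  Put
\[
 U'=(D^2\times\bdry I\times\Delta_i)\cup(\text{mapping torus of }T),
\]
oriented so that $\bdry U'=\bdry U$.  The oriented 4--manifolds $U$ and $U'$
do not depend on $f$, $g$ or $c_i$.

The complement of the $\ell+1$ open disks deformation retracts to a graph
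containing $\bdry\Delta_1,\dots,\bdry\Delta_\ell$.  Over this complement we
can therefore fill in $f$ to a $V_g$--bundle whose monodromy around
$\bdry\Delta_i$ is $T$ for each $i\geq1$.  By \eqref{eq:factorization}, its
restriction to $\bdry\Delta_0$ is $V_g\times S^1$.  For each $i\geq1$, attach
to this bundle the product
$\overline{V_g\setminus(D^2\times I)}\times\Delta_i$ along the part lying over
$\bdry\Delta_i$.

We obtain a compact oriented 5--manifold.  Its boundary is $X$ with each copy
of $U$ replaced by $U'$, and with $\Sigma_g\times\Delta_0$ replaced by
$V_g\times S^1$.  The last two products have signature zero, as does any
boundary.  Novikov additivity now gives
\[
 \sigma(X)=\ell\,\bigl(\sigma(U)-\sigma(U')\bigr).
\]
The ruling of $S^2\times S^2$, blown up once, is a fibration of the kind
allowed in this section, with $g=0$, $\ell=1$ and signature $-1$.  Hence
$\sigma(U)-\sigma(U')=-1$, and \eqref{eq:signature} follows.

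\section{Fibers of genus at most two}\label{sec:low}

\begin{proposition}\label{prop:low}
If $g\leq2$, a relatively minimal Lefschetz fibration with handlebody
monodromy has no critical points.
\end{proposition}

\begin{proof}
There are no meridians for $g=0$.  For $g\geq1$, choose the sign of the
intersection pairing so that $\DT{c}(u)=u+\langle u,c\rangle c$.  If $g=1$ and
$e$ is the class of the meridian, then each element of $\M(V_1)$ acts on
$H_1(\Sigma_1;\Q)$, up to sign, by
\begin{equation}\label{eq:shear}
 u\longmapsto u+m\langle u,e\rangle e.
\end{equation}
The number $m$ is a homomorphism, equal to $1$ on the twist along the
meridian.  Applying it to \eqref{eq:factorization} gives $\ell=0$.

Let $g=2$ and suppose that $\ell>0$.  Cutting $V_2$ along a disk bounded by
$c_1$ leaves one or two solid tori.  Choose $\chi\in H^1(V_2;\Z/2)$ nonzero on
each of them, and let $\widehat V\to V_2$ be the corresponding double cover,
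with deck involution $\iota$.  Let $\Gamma\subset\M(V_2)$ be the stabilizer of
$\chi$.  It has finite index and contains all twists along meridians.  After
pulling $f$ back to a finite unbranched cover of the base, we may assume that
the monodromy lies in $\Gamma$, with $c_1$ still a vanishing cycle.

Since $\widehat V$ has genus three, the $(-1)$--eigenspace $H$ of $\iota$ on
$H_1(\bdry\widehat V;\Q)$ is a symplectic plane, and the kernel of
$H\to H_1(\widehat V;\Q)$ is a line $\Q e$.  An element of $\Gamma$ has two
lifts to $\widehat V$.  They preserve $H$, the line $\Q e$ and the integral
classes, and they differ by $\iota$.  So exactly one of them fixes $e$, and it
acts on $H$ by \eqref{eq:shear}.  This defines a homomorphism
$m\colon\Gamma\to\Q$.

A meridian $c$ lifts to two disjoint meridians $c'$ and $\iota c'$, and
$v_c=[c']-\iota[c']$ lies in $\Q e$.  The lift $\DT{c'}\DT{\iota c'}$ of
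$\DT{c}$ acts on $H$ by $u\mapsto u+\frac12\langle u,v_c\rangle v_c$.  Thus
$m(\DT{c})\geq0$, with strict inequality if $v_c\neq0$.

By the choice of $\chi$, each component of $\Sigma_2\setminus c_1$ has
connected preimage.  Hence some loop on $\bdry\widehat V$ crosses $c_1'$ once,
and either misses $\iota c_1'$ (if $c_1$ is nonseparating) or crosses it once
with the opposite sign (if $c_1$ is separating).  In both cases
$v_{c_1}\neq0$.  So $m$ is positive on the left side of
\eqref{eq:factorization}, which is absurd.
\end{proof}

\section{Lifts of Dehn twists}\label{sec:lifts}

Assume $g\geq3$.  Let $\T$ be the Teichm\"uller space of $\Sigma_g$, and let
$L_c\colon\T\to\R$ be the length of an essential simple closed curve $c$.  A
pants decomposition gives Fenchel--Nielsen coordinates $(L_i,\tau_i)$, where
$\tau_i$ is the signed distance between the feet of the seams on the two
sides of the $i$th curve.  We choose the direction of twisting so that the
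Dehn twist along this curve acts by $\tau_i\mapsto\tau_i+L_i$.  The two
results of Wolpert that we use are the following.
\begin{enumerate}
\item[(W1)] The form $\omega=\sum dL_i\wedge d\tau_i$ is independent of the
pants decomposition and invariant under $\M(\Sigma_g)$.  Up to a constant
factor, it is the Weil--Petersson form \cite{Wolpert85}.
\item[(W2)] For a surface bundle $Y$ over a closed oriented surface, with
hyperbolic metrics on the fibers, the integral of $\omega$ over the base is a
constant multiple of $\int_Y\mathbf e^2$, where $\mathbf e$ is the vertical
Euler class \cite[Section~5]{Wolpert86}.  By Hirzebruch's theorem,
$\int_Y\mathbf e^2=3\sigma(Y)$.
\end{enumerate}

Fix a pants decomposition.  For $p\in\T$ and $s>0$, let $sp$ be the point
whose coordinates are $s$ times those of $p$, and let
$E=\sum(L_i\bdry_{L_i}+\tau_i\bdry_{\tau_i})$.

\begin{lemma}\label{lem:scaling}
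For every $c$ and $s\geq1$ we have $L_c(sp)\leq sL_c(p)$.  Consequently,
$dL_c(E)\leq L_c$.
\end{lemma}

\begin{proof}
Let $P$ be one of the hyperbolic pairs of pants of $p$, and $P'$ the
corresponding one of $sp$.  Let $R$ and $R'$ be their reflections in the
seams.  Choose a homeomorphism $F_0\colon P\to P'$ that preserves orientation
and the labels of the cuffs, multiplies arclength on the cuffs by $s$, and
satisfies $R'F_0R=F_0$.  These homeomorphisms glue to the change of marking
from $p$ to $sp$.  It therefore suffices to homotope $F_0$, relative to
$\bdry P$, to an $s$--Lipschitz map.

We first recall Thurston's stretch map \cite{Thurston}.  An ideal triangle
consists of a central region and three spikes, each isometric to
$\{0\leq u\leq1,\ v\geq1\}$ in the upper half-plane.  Fix the central region
and apply $(u,v)\mapsto(u,v^s)$ on the spikes.  This map is $s$--Lipschitz and
dilates each edge by $s$ about its midpoint.  The interior of $P$ is glued
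from two ideal triangles with shears $x_1,x_2,x_3$, the cuff lengths being
$|x_i+x_j|$.  The shears $sx_1,sx_2,sx_3$ give $P'$.  So two copies of the
triangle map glue to a homeomorphism of the interiors, which extends to an
$s$--Lipschitz map $F\colon P\to P'$.  It sends each cuff with degree one onto
a cuff $s$ times as long, and hence multiplies arclength there by exactly $s$.

The mirror image $R'FR$ has the same properties.  Both maps are homotopic to
$F_0$, since the pure mapping class group of a thrice-punctured sphere is
trivial.  Lift the three maps to the universal covers, which are convex
subsets of the hyperbolic plane, equivariantly for the same isomorphism
$\pi_1P\to\pi_1P'$.  On each boundary line, $F$ differs from $F_0$ by a
translation, and $R'FR$ differs from $F_0$ by the opposite translation.  Their
pointwise midpoint is thus an equivariant map that agrees with $F_0$ on the
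boundary.  It is $s$--Lipschitz by convexity of the hyperbolic distance, and
geodesic homotopy joins it to $F_0$ relative to the boundary.
\end{proof}

Averaging Lipschitz maps in this way is a known device \cite{GK,AD}.  For
another construction of Lipschitz maps between pairs of pants, see \cite{PY}.

Put $\theta=\frac12\omega(E,\cdot)$, so that $d\theta=\omega$, and let
$\alpha=dr+\theta$ on $\T\times\R$.  A \emph{lift} of
$\varphi\in\M(\Sigma_g)$ is a map
\[
 \tilde\varphi(p,r)=\bigl(\varphi p,\,r+S(p)\bigr)
\]
preserving $\alpha$, that is, with $dS=\theta-\varphi^*\theta$.  We call $S$
the \emph{rise} of $\tilde\varphi$.  Lifts exist by (W1), since $\T$ is
contractible.  They form a group, in which the lifts of the identity are the
central translations $\zeta^k(p,r)=(p,r+k)$, $k\in\R$.  In particular, a
commutator $[\tilde A,\tilde B]$ depends only on $A$ and $B$.

Dehn twists have preferred lifts.  Let $\xi_c$ be the unit-speed twist vector
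field along $c$.  Applying (W1) to a pants decomposition containing $c$ gives
$\omega(\xi_c,\cdot)=-dL_c$.  The time-one map of $L_c\xi_c$ is $\DT{c}$.  Let
$Z_c$ be the vector field on $\T\times\R$ that projects to $L_c\xi_c$ and
satisfies $\alpha(Z_c)=\frac12L_c^2$.  Its flow preserves $\alpha$ by Cartan's
formula, so its time-one map $\LT{c}$ is a lift of $\DT{c}$.  It follows from
the definition that
\begin{equation}\label{eq:natural}
 \tilde\varphi\,\LT{c}\,\tilde\varphi^{-1}=\LT{\varphi(c)}.
\end{equation}
The main point is that, by Lemma~\ref{lem:scaling},
\begin{equation}\label{eq:speed}
 dr(Z_c)=\tfrac12L_c^2-L_c\,\theta(\xi_c)
 =\tfrac12L_c\bigl(L_c-dL_c(E)\bigr)\geq0.
\end{equation}
So every $\LT{c}$ has nonnegative rise.

Another pants decomposition changes $\theta$ by an exact form $d\beta$, and
$(p,r)\mapsto(p,r-\beta(p))$ identifies the two constructions.  Relations
among the $\LT{c}$, the $\zeta^k$ and commutators are therefore independent of
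this choice.

\begin{proposition}\label{prop:lifts}
The lifts have the following properties.
\begin{enumerate}
\item[(a)] If $\LT{c_1}\cdots\LT{c_\ell}\,[\tilde A,\tilde B]=\zeta^k$, then
$k\geq0$.
\item[(b)] A lantern relation $\DT{x}\DT{y}\DT{z}=\DT{a}\DT{b}\DT{c}\DT{d}$
with $a,b,c,d$ essential lifts to
$\LT{x}\LT{y}\LT{z}=\zeta^{\varepsilon}\,\LT{a}\LT{b}\LT{c}\LT{d}$ with
$\varepsilon>0$.
\item[(c)] If $\prod_{j=1}^n[A_j,B_j]=1$ with all $A_j,B_j\in\M(V_g)$, then
$\prod_{j=1}^n[\tilde A_j,\tilde B_j]=1$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) Every mapping class of $\Sigma_g$ is a product of right-handed twists.
Indeed, nonseparating twists generate, and the chain relation expresses the
inverse of one of them, hence of each, as such a product \cite{FM}.  By
\eqref{eq:speed}, the rise of any lift is therefore bounded below.  The same
is true of the inverse lift, so the rise is bounded.  It follows that the rise
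of $[\tilde B^n,\tilde A^n]$ is at most $Cn$, for a constant $C$ and all
$n\geq1$.

On the other hand, $[\tilde B^n,\tilde A^n]$ is a product of $n^2$ conjugates
of
\[
 [\tilde B,\tilde A]=\zeta^{-k}\,\LT{c_1}\cdots\LT{c_\ell},
\]
by the identities $[uv,w]=u[v,w]u^{-1}[u,w]$ and $[u,vw]=[u,v]v[u,w]v^{-1}$.
By \eqref{eq:natural} and \eqref{eq:speed}, its rise is at least $-kn^2$.
Thus $-kn^2\leq Cn$ for all $n$, and $k\geq0$.

(b) Use a pants decomposition containing $a,b,c,d$ and $x$.  For these curves
$dL(E)=L$, so their lifted twists have rise zero.  Hence $\varepsilon$ is the
rise of $\LT{y}\LT{z}$ at any point.  As $s\to0$ we have $L_x(sp)\to0$, so
$L_y(sp)\to\infty$ by the collar lemma.  Thus $dL_y(E)<0$ at some $q\in\T$,
and by \eqref{eq:speed} the rise of $\LT{y}$ at $q$ is positive.  Evaluating
at $\DT{z}^{-1}q$ gives $\varepsilon>0$.

(c) The relation defines a surface bundle $Y\to\Sigma_n$, and $\sigma(Y)=0$ by
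\eqref{eq:signature}.  Fiberwise hyperbolic metrics give an equivariant map
$\Phi$ from the universal cover of $\Sigma_n$ to $\T$.  By (W2),
$\int_\Pi\Phi^*\omega=0$ for a standard fundamental polygon $\Pi$.

Call a path in $\T\times\R$ horizontal if $\alpha$ vanishes on it.  Let $p$ be
the image of the base vertex of $\Pi$.  The standard generators of
$\pi_1\Sigma_n$ give paths from $p$ to $A_jp$ and to $B_jp$.  Choose
$\tilde A_j$ and $\tilde B_j$ to send $(p,0)$ to the endpoints of the
horizontal lifts of these paths starting at $(p,0)$.  Since $\tilde A_j$ and
$\tilde B_j$ preserve $\alpha$, the horizontal lift of $\Phi(\bdry\Pi)$ runs
from $(p,0)$ to its image under $\prod[\tilde A_j,\tilde B_j]=\zeta^k$.  By
Stokes' theorem,
$k=-\int_{\bdry\Pi}\Phi^*\theta=-\int_\Pi\Phi^*\omega=0$.
\end{proof}

\section{Proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Section~\ref{sec:signature} and Proposition~\ref{prop:low}, we may assume
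$g\geq3$.  We must construct the examples and exclude $h\leq1$.  Both steps
use the lantern construction of \cite{KO,BH}.

Let $a$ be any meridian, and cut $V_g$ along a disk that it bounds.  One of
the resulting handlebodies has genus at least two.  Write it as a ball $Q$
joined to a connected handlebody $N$ by three 1--handles, in such a way that
exactly one copy of the cutting disk lies on $Q$, and any other lies on $N$.
The belt circles $b,c,d$ of the three handles, together with $a$, bound a
four-holed sphere in $\bdry Q$.  This gives a lantern relation
\[
 \DT{x}\DT{y}\DT{z}=\DT{a}\DT{b}\DT{c}\DT{d}
\]
in which all seven curves are meridians.  Name $b,c,d$ so that $x$, $y$, $z$
separate the pairs $\{b,c\}$, $\{c,d\}$, $\{b,d\}$, respectively, from the
other two boundary curves.

Cut $V_g$ along the disks bounded by one of the pairs $(x,b)$, $(y,c)$,
$(z,d)$.  Each half of $Q$ stays attached to $N$ by a handle, so the result is
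a connected handlebody of genus $g-2$, with four marked disks on its boundary.
Any two such marked handlebodies are orientation-preservingly diffeomorphic,
with any prescribed matching of the disks.  Hence there are
$\varphi,\psi\in\M(V_g)$ with $\varphi(b)=y$, $\varphi(x)=c$ and $\psi(z)=d$.
By \eqref{eq:natural}, the lifted twists along $a,b,c,d$ commute with all
seven lifted twists, and Proposition~\ref{prop:lifts}(b) gives
\begin{equation}\label{eq:two}
 [\LT{x}\LT{b}^{-1},\tilde\varphi]\,[\LT{z},\tilde\psi]
 =\LT{x}\LT{b}^{-1}\,\LT{y}\LT{c}^{-1}\,\LT{z}\LT{d}^{-1}
 =\zeta^{\varepsilon(a)}\,\LT{a},
 \qquad \varepsilon(a)>0.
\end{equation}

Projecting \eqref{eq:two} to $\M(V_g)$, we find
$\DT{a}[\psi,\DT{z}][\varphi,\DT{x}\DT{b}^{-1}]=1$.  For each $h\geq2$, this
relation, padded with trivial commutators, defines a relatively minimal
fibration over $\Sigma_h$ with handlebody monodromy and $\ell=1$.

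Finally, suppose that $\ell>0$ and $h\leq1$.  Then
$\DT{c_1}\cdots\DT{c_\ell}[A,B]=1$ in $\M(V_g)$, with $A=B=1$ if $h=0$.  Put
$\delta=\sum_i\varepsilon(c_i)>0$.  By \eqref{eq:two}, the element
\[
 \zeta^{\delta}\,\LT{c_1}\cdots\LT{c_\ell}\,[\tilde A,\tilde B]
\]
is a product of $2\ell+1$ commutators of lifts of elements of $\M(V_g)$, and
it projects to the identity.  By Proposition~\ref{prop:lifts}(c) it is
trivial.  Thus
$\LT{c_1}\cdots\LT{c_\ell}[\tilde A,\tilde B]=\zeta^{-\delta}$, contradicting
Proposition~\ref{prop:lifts}(a).
\end{proof}

\begin{remark}
Section~\ref{sec:lifts} is needed only to avoid gauge theory.  A reader who
prefers to quote the inequality $c_1^2\geq0$ for relatively minimal Lefschetz
fibrations over $T^2$ \cite[Theorem~3.4]{Li} can skip that section, and read
\eqref{eq:two} without tildes or $\zeta$.  A factorization with $h\leq1$
defines a fibration over $T^2$, for which \eqref{eq:signature} gives
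$c_1^2=2\ell+3\sigma=-\ell$.
\end{remark}

\end{document}
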